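\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Optimal separation without the triangle inequality]{Optimal phase separation and energy expansion for nonlocal area functionals without the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
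We study the three-phase nonlocal area functional of order $s\in(0,1)$ whose weights satisfy
$$\sigma_{-1,1}>\sigma_{-1,0}+\sigma_{0,1}.$$
We prove that the phases $-1$ and $1$ of a local minimizer never touch. For $n\ge2$, our lower bound on their distance is optimal up to a dimensional constant, simultaneously in $s$ and in the weights. It has order $\sqrt{1-s}$ as $s\nearrow1$. Consequently, the singular set obeys the same dimension bound as for nonlocal minimal surfaces.

We also compute the term that follows the $\Gamma$-limit in the expansion of the minimal energy. It is an explicit multiple of $(1-s)|\log(1-s)|$ times the area of the wetted interface.
\end{abstract}

\maketitle

\section{Introduction}

When a direct interface between two fluids costs more than a passage through a third one, the third fluid wets the interface. The classical area functional assigns no thickness to the wetting layer, and for this reason it is not lower semicontinuous, see \cite{White}. With long-range interactions minimizers do exist, and one can ask whether the layer is really there, how thick it is, and how much energy it stores. This paper addresses these three questions.

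We work in the setting of Dipierro, Valdinoci and Vaughan \cite{DVV}. For $s\in(0,1)$ and disjoint sets $X,Y\subset\R^n$, let
\[
\per^s_\Omega(X,Y):=\iint_{(X\times Y)\setminus(\Omega^c\times\Omega^c)}\frac{dx\,dy}{|x-y|^{n+s}},
\]
so that $\per_\Omega^s(X):=\per^s_\Omega(X,X^c)$ is the fractional perimeter of \cite{CRS}. A measurable partition $\E=\{E_{-1},E_0,E_1\}$ of $\R^n$ is called \emph{admissible}. Given weights $\sigma_{i,j}>0$, its energy is
\[
\F^s(\E,\Omega):=\sum_{-1\le i<j\le1}\sigma_{i,j}\per^s_\Omega(E_i,E_j).
\]
Set $a_{-1}:=\sigma_{-1,0}$, $a_1:=\sigma_{0,1}$ and $\gamma:=\sigma_{-1,1}-a_{-1}-a_1$. Then
\begin{equation}\label{eq:F}
\F^s(\E,\Omega)=\sum_{i=\pm1}a_i\per^s_\Omega(E_i)+\gamma\per^s_\Omega(E_1,E_{-1}).
\end{equation}
We assume throughout that $\gamma>0$. In the notation of \cite{DVV}, $\gamma=-2\alpha_0$.

An admissible $\E$ is a \emph{minimizer} in a bounded open set $\Omega$ if its energy is finite and least among the partitions equal to $\E$ outside $\Omega$. It is a \emph{local minimizer} in an open set $\Omega$ if it is a minimizer in every open $\Omega'\Subset\Omega$. Closures, boundaries and distances are understood in the measure-theoretic sense, see Section~\ref{sec:notation}.

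\subsection{Separation of the phases}

By \cite[Theorem 1.3]{DVV}, an interface between $E_1$ and $E_{-1}$ that is a Lipschitz graph of small slope can be opened so as to decrease the energy. This led the authors to expect that local minimizers have no direct transition between these phases, and they left regularity as an open question. Our first result confirms their expectation in a quantitative form, with no assumption on the interfaces. Define
\[
\kappa:=\frac{\gamma}{\min\{a_{-1},a_1\}},\qquad
\theta:=\min\Big\{1,\Big(\frac{\kappa(1-s)}{s}\Big)^{\frac1{1+s}}\Big\}.
\]

\begin{theorem}\label{thm:sep}
Let $n\ge1$ and $s\in(0,1)$, and let $\E$ be a local minimizer of $\F^s$ in $\Omega$. Then
\[
\dist(x,E_1)+\dist(x,E_{-1})\ge c\,\theta\,\dist(x,\Omega^c)\quad\text{for all }x\in\Omega,
\]
where $c>0$ depends only on $n$. In particular, $\overline{E_1}\cap\overline{E_{-1}}\cap\Omega=\varnothing$.
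\end{theorem}

The quantity $\theta$ cannot be improved in any regime of the parameters.

\begin{theorem}\label{thm:opt}
Let $n\ge2$ and $s\in(0,1)$. Let $\E$ be a minimizer of $\F^s$ in $B_1$ such that $E_{\pm1}\setminus B_1=\{\pm x_n>0\}\setminus B_1$. Then
\[
\{\pm x_n>C\theta\}\subset E_{\pm1}\subset\{\pm x_n>0\},
\]
where $C$ depends only on $n$.
\end{theorem}

Such minimizers exist by \cite[Theorem 3.5]{DVV}. The condition $\gamma>0$ is also necessary for separation. Indeed, if $\gamma\le0$, pick $b_i\in(0,a_i]$ with $b_{-1}+b_1=\sigma_{-1,1}$. Then $\F^s(\E,\Omega)\ge\sum_i b_i\per^s_\Omega(E_i)$, with equality when $E_0=\varnothing$. Hence two complementary half-spaces form a minimizer.

Heuristically, $\theta$ is the width $w$ at which the repulsion $\kappa w^{-s}/s$ between two sheets balances the nonlocal curvature $w/(1-s)$ caused by bending them. For fixed weights, $\theta$ is comparable to $\sqrt{1-s}$ as $s\nearrow1$. The same scale occurs between the sheets of two-phase nonlocal minimal surfaces \cite{DDW,CDSV}. There the sheets attract each other, and the lower bound in \cite{CDSV} comes from stability. Here it comes from a comparison principle.

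Let $n_s$ be the least dimension in which some cone other than a half-space minimizes the $s$-perimeter. One has $n_s\ge3$ for all $s$ by \cite{SV}, and $n_s\ge8$ for $s$ close to $1$ by \cite{CV}.

\begin{corollary}\label{cor:reg}
Let $n\ge2$ and let $\E$ be a local minimizer of $\F^s$ in $\Omega$. Then $\partial E_0\cap\Omega$ is the disjoint union of $\partial E_1\cap\Omega$ and $\partial E_{-1}\cap\Omega$. It is a $C^{1,\alpha}$ hypersurface outside a relatively closed set of Hausdorff dimension at most $n-n_s$, which is empty if $n<n_s$.

If $\Omega=\R^n$, then one of $E_1,E_{-1}$ is negligible and the other locally minimizes the $s$-perimeter.
\end{corollary}

The dimension bound is optimal, since by \eqref{eq:F} every minimizer $X$ of the $s$-perimeter gives a minimizer $\{\varnothing,X^c,X\}$ of $\F^s$.

The closest earlier result is due to Gabard and Millot \cite{GM2}. Their regularity theory concerns weights that are squared Euclidean distances, which in our setting means $\sqrt{\sigma_{-1,1}}\le\sqrt{\sigma_{-1,0}}+\sqrt{\sigma_{0,1}}$. It includes a non-infiltration property and partial regularity for three phases with $\gamma>0$, so Corollary~\ref{cor:reg} overlaps with their work in that range. Our argument needs no such restriction, and we know of no previous estimate for the width of the layer.

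\subsection{Expansion as $s\nearrow1$}

Let $\omega:=\omega_{n-1}$ be the volume of the unit ball of $\R^{n-1}$. Let $\per_\Omega(X)$ be the classical perimeter, and let $\per_\Omega(X,Y)$ be the area of $\partial^*X\cap\partial^*Y\cap\Omega$. By \cite[Theorems 1.6 and 1.7]{DVV}, $(1-s)\F^s$ $\Gamma$-converges to $\omega\F^*$, where
\[
\F^*(\E,\Omega):=\sum_{i=\pm1}a_i\per_\Omega(E_i),
\]
and minimizers converge for suitable exterior data. The two-phase case is in \cite{ADM}. The $\Gamma$-limit for any number of phases was found in \cite{GM1}, and general kernels are treated in \cite{AFL}.

The functional $\F^*$ does not depend on $\gamma$. The next theorem shows at which order $\gamma$ enters. Write $\Omega_r:=\{x:\dist(x,\partial\Omega)<r\}$.

\begin{theorem}\label{thm:exp}
Let $n\ge2$, and let the admissible $\E$ be a local minimizer of $\F^*$ in an open set $U$, with $\F^*(\E,U)<\infty$. Let $\Omega\Subset U$ be a Lipschitz domain such that
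\begin{equation}\label{eq:dini}
\int_0^1\frac{\beta(r)}{r}\,dr<\infty,\qquad\text{where }\beta(r):=\sum_{i=\pm1}\per_{\Omega_r\cap U}(E_i).
\end{equation}
Let $\E^s$ be a minimizer of $\F^s$ in $\Omega$ that equals $\E$ outside $\Omega$. Then, as $s\nearrow1$,
\begin{align*}
(1-s)\F^s(\E^s,\Omega)={}&\omega\F^*(\E,\Omega)\\
&+\Big(\frac{\gamma\omega}{2}\per_\Omega(E_1,E_{-1})+o(1)\Big)(1-s)|\log(1-s)|.
\end{align*}
If $\partial E_1$ and $\partial E_{-1}$ have no singular points in $\overline\Omega$, which is always true for $n\le7$, then the remainder is $O(1-s)$ and
\begin{equation}\label{eq:rate}
\sum_{i=\pm1}|E_i^s\sd E_i|\le C\sqrt{1-s}.
\end{equation}
The reverse inequality, with some $c>0$ in place of $C$, holds whenever $\per_\Omega(E_1,E_{-1})>0$. Here the constants are independent of $s$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:dini} holds for $\Omega=B_\varrho(x_0)$ and almost every $\varrho$, because monotone functions are differentiable almost everywhere. The nondegeneracy needed in the proof comes from the minimality of $\E$ in a neighborhood of $\overline\Omega$. We make no claim for exterior data without this property. We also do not prove the remainder $O(1-s)$ in the presence of singular points.
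\end{remark}

For a single smooth set, the first correction to the renormalized fractional perimeter has order $1-s$, see \cite{CN}. The logarithm above is the energy of the wetting layer.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects properties of one-sided minimizers. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep}, and Theorem~\ref{thm:opt} and Corollary~\ref{cor:reg} in Section~\ref{sec:opt}. Section~\ref{sec:exp} is devoted to Theorem~\ref{thm:exp}.

\subsection{Notation}\label{sec:notation}

For a phase $X$, the closure $\overline X$ is the set of points $x$ with $|X\cap B_r(x)|>0$ for all $r>0$. We set $\partial X:=\overline X\cap\overline{X^c}$, measure distances to $\overline X$, and remove a null set so that $X\subset\overline X$. We write
\begin{gather*}
K(z):=|z|^{-n-s},\qquad K_r(z):=\max\{|z|,r\}^{-n-s},\\
V_X(x):=\int_XK(x-z)\,dz,\qquad L(D,X):=\int_DV_X,\\
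H_r[X](x):=\int_{\R^n}(\chi_{X^c}-\chi_X)(z)K_r(x-z)\,dz.
\end{gather*}
The function $V_X$ is lower semicontinuous, $H_r[X]$ is continuous, and $\|K_r\|_{L^1}$ is comparable to $r^{-s}/s$. For $D\subset X$ with $L(D,X^c)<\infty$, the quantity
\[
I_X(D):=L(D,X\setminus D)-L(D,X^c)
\]
is the change of $s$-perimeter when $D$ is removed from $X$. We write $I^k_X(D)$ when $K$ is replaced by another kernel $k$. Until the end of Section~\ref{sec:optproof}, the constants $c,C>0$ depend only on $n$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-sided minimality}

\begin{definition}
A set $X$ is a \emph{subsolution in $\Omega$ with forcing $f\ge0$} if
\[
L(D,X^c)<\infty\quad\text{and}\quad I_X(D)\ge\int_Df
\]
for all measurable $D\subset X$ with $D\Subset\Omega$. When $f$ is not mentioned, it is zero.
\end{definition}

\begin{lemma}\label{lem:sub}
Let $\E$ be a local minimizer in $\Omega$, let $i=\pm1$, and let $D\Subset\Omega$. Then
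\begin{align}
I_{E_i}(D)&\ge\frac{\gamma}{a_i}L(D,E_{-i})&&\text{if }D\subset E_i,\label{eq:in}\\
I_{E_i^c}(D)&\ge-\frac{\gamma}{a_i}L(D,E_{-i})&&\text{if }D\subset E_0.\label{eq:out}
\end{align}
If $\E$ is a minimizer in $\Omega$, it is enough that $D\subset\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, moving $D$ from $E_i$ to $E_0$ changes the energy by $a_iI_{E_i}(D)-\gamma L(D,E_{-i})$. Moving $D$ from $E_0$ to $E_i$ changes it by $a_iI_{E_i^c}(D)+\gamma L(D,E_{-i})$.
\end{proof}

The next lemma is a form of the nonlocal calibration argument of Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}.

\begin{lemma}\label{lem:cal}
Let $\tau:\R^n\to\R$ be measurable, let $t\in\R$, and suppose that $D:=X\cap\{\tau<t\}$ has finite measure. For every even $k\in L^1(\R^n)$ with $k\ge0$,
\begin{equation}\label{eq:cal}
I^k_X(D)\le\int_D\int_{\R^n}\sgn(\tau(z)-\tau(x))\,k(x-z)\,dz\,dx.
\end{equation}
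Suppose moreover that $L(D,X^c)<\infty$ and that the functions
\begin{equation}\label{eq:h}
h_\eps(x):=\int_{\R^n}\sgn(\tau(z)-\tau(x))K_\eps(x-z)\,dz
\end{equation}
are bounded above on $D$ by a single integrable function. Then
\[
I_X(D)\le\int_D\limsup_{\eps\searrow0}h_\eps.
\]
\end{lemma}

\begin{proof}
Let $x\in D$. The sign equals $1$ for $z\in X\setminus D$ and is at least $-1$ for $z\in X^c$. The integral over $D\times D$ vanishes by antisymmetry. This proves \eqref{eq:cal}. For the second claim, take $k=K_\eps$, and use monotone convergence on the left and Fatou's lemma on the right.
\end{proof}

\subsection{Curvature and potential estimates}

We need the Euler--Lagrange inequality of \cite[Theorem 5.1]{CRS} with a forcing term and an explicit truncation error.

\begin{lemma}\label{lem:EL}
Let $X$ be a subsolution in $\Omega$ with lower semicontinuous forcing $f$. Suppose that $y\in\overline X\cap\Omega$ lies on the boundary of a ball $B_\delta(p)$ disjoint from $\overline X$. Then
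\[
H_r[X](y)\le-f(y)+\frac{Cr^{1-s}}{(1-s)\delta}\quad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Let $q:=(p+y)/2$, $\tau(z):=|z-q|$ and $D:=X\cap\{\tau<\delta/2+\eta\}$. The set $D$ has positive measure, and it shrinks to $\{y\}$ as $\eta\searrow0$.

For $\eps<r$, the kernel $k:=K_\eps-K_r$ satisfies $0\le k\le K\chi_{B_r}$. If $x\in D$, then $|x-q|\ge\delta/2$ and
\[
\tau(x+w)^2-\tau(x)^2=2(x-q)\cdot w+|w|^2.
\]
The sign of this expression is odd in $w$ outside the set $\{2|(x-q)\cdot w|\le|w|^2\}$. That set occupies a fraction at most $C\varrho/\delta$ of the sphere $\{|w|=\varrho\}$. Thus \eqref{eq:cal} gives
\[
I^k_X(D)\le|D|\,\frac C\delta\int_0^r\varrho^{-s}\,d\varrho.
\]
Directly from the definitions, $I_X^{K_r}(D)\le-\int_DH_r[X]$. Adding the two inequalities and sending $\eps\searrow0$, we get
\[
\int_Df\le I_X(D)\le\frac{Cr^{1-s}}{(1-s)\delta}|D|-\int_DH_r[X].
\]
Now divide by $|D|$ and let $\eta\searrow0$.
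\end{proof}

\begin{lemma}\label{lem:pot}
Let $X$ be a subsolution in $\Omega$. Let $y\in\Omega$ and $d:=\dist(y,X)$, and suppose that $B_{2d}(y)\Subset\Omega$. Then
\[
V_X(y)\ge\frac cs\,d^{-s},
\]
where the right-hand side is $+\infty$ if $d=0$.
\end{lemma}

\begin{proof}
We first repeat the density argument of \cite[Theorem 4.1]{CRS}, keeping track of $s$. We claim that, for $s\ge s_0>0$,
\begin{equation}\label{eq:dens}
|X\cap B_R(x)|\ge c(n,s_0)R^n\quad\text{if }x\in\overline X\text{ and }B_R(x)\Subset\Omega.
\end{equation}
Normalize $x=0$ and $R=1$, and put $D:=X\cap B_r$ and $m(r):=|D|$. The fractional isoperimetric inequality \cite{MS} states that $|D|^{1-s/n}\le Cs(1-s)L(D,D^c)$. Since $I_X(D)\ge0$, we have $L(D,D^c)\le2L(D,B_r^c)$. Hence
\[
m(r)^{1-s/n}\le C(1-s)\int_D(r-|z|)^{-s}\,dz.
\]
Integrating in $r$ gives $\int_0^\varrho m^{1-s/n}\le Cm(\varrho)$ for $\varrho\le1$. If $m(1)\le1$, the numbers $m_j:=m(\frac12+2^{-j-1})$ therefore satisfy $m_{j+1}^{1-s_0/n}\le C2^jm_j$. If $m_0$ is smaller than a constant depending on $n$ and $s_0$, this forces $m_j\to0$, contradicting $0\in\overline X$. So \eqref{eq:dens} holds.

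If $d=0$, then \eqref{eq:dens} with $x=y$ and $R\searrow0$ gives $V_X(y)=+\infty$. Otherwise, let $x\in\overline X$ be a nearest point to $y$. For $s\ge s_0$, the claim follows from \eqref{eq:dens} with $R=d$.

For $s\le s_0\le1/2$, Lemma~\ref{lem:EL} at $x$, with $r=\delta=d$, gives
\[
2\int_XK_d(x-z)\,dz=\|K_d\|_{L^1}-H_d[X](x)\ge\Big(\frac cs-C\Big)d^{-s}.
\]
We fix $s_0=s_0(n)$ so small that $C\le c/(2s_0)$. Since $K(y-z)\ge2^{-n-1}K_d(x-z)$, the proof is complete.
\end{proof}

\section{Separating the phases}\label{sec:sep}

Fix $\phi(z):=(1-|z|^2)_+^2$. We compare one phase with the neighborhoods $\{\dist(\cdot,X)<t\phi\}$ of the other phase $X$. Neighborhoods of variable radius, and the use of a rotation to cancel the first-order error, go back to Caffarelli \cite{Caf}. For the strict maximum principle in the two-phase problem, see \cite{DSV}. Because of Lemma~\ref{lem:cal}, we never need a first contact point. This matters, since the two phases might touch from the start.

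\begin{lemma}\label{lem:def}
There is $c_1=c_1(n)\in(0,1/8]$ with the following property. For $x\in B_1$, $t\in(0,c_1]$ and $e\in S^{n-1}$, there are $\lambda\in[1/2,2]$ and a diffeomorphism $\Psi$ of $\R^n$ such that
\[
\Psi(x)=x+t\phi(x)e,\qquad|\Psi(z)-z|\le t\phi(z)\quad\text{for all }z,
\]
and, for all $\eps>0$,
\begin{equation}\label{eq:ker}
\int_{\R^n}\big|\lambda^sK_{\lambda\eps}(\Psi(z)-\Psi(x))\det D\Psi(z)-K_\eps(z-x)\big|\,dz\le\frac{Ct}{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho:=(1-|x|)/2$. On $B_\rho(x)$ we have $\rho^2\le\phi\le36\rho^2$, $|\nabla\phi|\le C\rho$ and $|D^2\phi|\le C$. Put $p:=t\nabla\phi(x)$ and $\lambda:=|e+p|$, so that $|\lambda-1|\le|p|\le Ct\rho$.

Choose a rotation $Q$ with $Q^Te=(e+p)/\lambda$ and $|Q-I|\le C|p|$. Writing $(e\otimes p)w=(p\cdot w)e$, define
\[
S:=\frac{\lambda Q-I-e\otimes p}{t\phi(x)},\qquad\nu(z):=\frac{e+S(z-x)}{|e+S(z-x)|}.
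\]
Then $S^Te=0$ and $|S|\le C/\rho$. In particular, the denominator of $\nu$ is at least $1$, and
\[
\nu(x)=e,\qquad D\nu(x)=S,\qquad|D^j\nu|\le C\rho^{-j}\quad(j=1,2).
\]
Take $\zeta\in C_c^\infty(B_\rho(x);[0,1])$ equal to $1$ near $x$, with $|D^j\zeta|\le C\rho^{-j}$ for $j=1,2$, and set
\[
\Psi(z):=z+t\phi(z)\zeta(z)\nu(z).
\]
Then $|D\Psi-I|\le Ct\rho$, so $\Psi$ is a diffeomorphism if $c_1$ is small. Moreover $|D^2\Psi|\le Ct$ and $D\Psi(x)=\lambda Q$. It remains to prove \eqref{eq:ker}. Write $w=z-x$.

If $|w|\le\rho$, then
\[
|\Psi(z)-\Psi(x)|=\lambda|w|(1+O(t|w|)),\qquad\det D\Psi(z)=\lambda^n(1+O(t|w|)).
\]
The powers of $\lambda$ cancel, and the integrand is at most $Ct|w|K(w)$. This region contributes at most $Ct/(1-s)$.

If $|w|>\rho$, then $\Psi(z)=z$ and $\Psi(z)-\Psi(x)=w-t\phi(x)e$. We remove in turn the factor $\lambda^s$, the translation, and the factor $\lambda$ in the truncation. This bounds the integrand by
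\[
Cst\rho K(w)+Ct\rho^2|w|^{-1}K(w)+Ct\rho K_\eps(w)\chi_{\{|w|<2\eps\}}.
\]
The last term is present only if $2\eps>\rho$. Each term has integral at most $Ct\rho^{1-s}$ over $\{|w|>\rho\}$.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $X$ and $Y$ be disjoint sets of positive measure. Suppose that, in $B_2$, the set $Y$ is a subsolution and $X$ is a subsolution with forcing $\kappa V_Y$. Let $d:=\dist(\cdot,X)$. There is $c_2=c_2(n)\in(0,c_1]$ such that
\[
|Y\cap\{d<c_2\theta\phi\}|=0.
\]
\end{proposition}

\begin{proof}
Define $\tau:=d/\phi$ in $B_1$, $\tau:=0$ on $X\setminus B_1$, and $\tau:=1$ elsewhere. Let $t_0:=c_2\theta$ and
\[
D:=Y\cap\{\tau<t_0\}=Y\cap\{d<t_0\phi\}\subset B_1.
\]
Let $h_\eps$ be given by \eqref{eq:h}.

\medskip\noindent\underline{\textbf{Step 1}}. Lemma~\ref{lem:pot}, applied to $X$, gives
\begin{equation}\label{eq:int}
\int_Dd^{-s}\le CL(D,X)\le CL(D,Y^c)<\infty.
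\end{equation}
In particular, $d>0$ almost everywhere in $D$.

\medskip\noindent\underline{\textbf{Step 2}}. Fix $x\in D$ with $\delta:=d(x)>0$. Let $t:=\tau(x)$, so that $\delta=t\phi(x)\le t$, and let $y\in\overline X$ be a nearest point to $x$. Take $\Psi$ and $\lambda$ from Lemma~\ref{lem:def} with $e=(y-x)/\delta$. Then $\Psi(x)=y$.

If $\Psi(z)\in X$, then $\tau(z)\le t$. Indeed, for $z\in B_1$ we have $d(z)\le t\phi(z)$, while for $z\notin B_1$ we have $z=\Psi(z)\in X$. Moreover, the set $\{\tau=t\}$ is negligible. At almost all of its points one would have both $\nabla d=t\nabla\phi$ and $|\nabla d|=1$, whereas $t|\nabla\phi|<1$. Consequently,
\[
\sgn(\tau(z)-t)\le(\chi_{X^c}-\chi_X)(\Psi(z))\quad\text{for a.e. }z.
\]
We integrate against $K_\eps(z-x)$, use \eqref{eq:ker} and change variables to obtain
\[
h_\eps(x)\le\lambda^sH_{\lambda\eps}[X](y)+\frac{Ct}{1-s}.
\]
Lemma~\ref{lem:EL} applies at $y$ with the ball $B_\delta(x)$. Since $\dist(y,Y)\le\delta\le t$, Lemma~\ref{lem:pot} gives $V_Y(y)\ge ct^{-s}/s$. Therefore
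\begin{equation}\label{eq:key}
h_\eps(x)\le-\frac{c\kappa}{s}\,t^{-s}+\frac{Ct}{1-s}+\frac{C\eps^{1-s}}{(1-s)\delta}.
\end{equation}

\medskip\noindent\underline{\textbf{Conclusion}}. We have $t^{1+s}\le c_2\kappa(1-s)/s$. So, if $c_2=c_2(n)$ is small, \eqref{eq:key} shows that $\limsup_{\eps\searrow0}h_\eps<0$ almost everywhere in $D$.

For $\eps\le\delta$, \eqref{eq:key} also gives $h_\eps(x)\le C\delta^{-s}/(1-s)$. For $\eps>\delta$, we have $h_\eps(x)\le\|K_\eps\|_{L^1}\le C\delta^{-s}/s$. In view of \eqref{eq:int}, Lemma~\ref{lem:cal} applies to $Y$ and yields
\[
0\le I_Y(D)\le\int_D\limsup_{\eps\searrow0}h_\eps.
\]
Hence $|D|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We may assume that $E_1$ and $E_{-1}$ have positive measure. By translation and scaling, it suffices to show that the sum of the two distances at $0$ is at least $c_2\theta/2$ when $B_2\subset\Omega$.

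Choose $i$ with $a_i=\min\{a_{-1},a_1\}$. By \eqref{eq:in}, Proposition~\ref{prop:sep} applies to $X=E_i$ and $Y=E_{-i}$. Suppose that the sum is less than $c_2\theta/2$, and let $z\in\overline Y$ be a nearest point to $0$. Then $d(z)<c_2\theta/2<c_2\theta\phi(z)$. So the open set $\{d<c_2\theta\phi\}$ meets $Y$ in a set of positive measure, a contradiction.
\end{proof}

\begin{remark}
Only \eqref{eq:in} was used. This inequality remains true for any number of phases if phase $0$ wets all the others, that is, if $\gamma_{ij}:=\sigma_{i,j}-\sigma_{i,0}-\sigma_{0,j}\ge0$ for all distinct $i,j\neq0$. Theorem~\ref{thm:sep} then holds for each pair with $\gamma_{ij}>0$, taking $\kappa=\gamma_{ij}/\min\{\sigma_{i,0},\sigma_{0,j}\}$.
\end{remark}

\section{Optimality and regularity}\label{sec:opt}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{sec:optproof}

First take $\tau(z)=z_n$ and $D=E_1\cap\{z_n<0\}\subset B_1$. Here $h_\eps=0$, so Lemma~\ref{lem:cal} gives $I_{E_1}(D)\le0$. Then \eqref{eq:in} forces $|D|=0$. Arguing in the same way for $E_{-1}$, we get $E_{\pm1}\subset\{\pm z_n>0\}$.

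Next, write $z=(z',z_n)$. For $b\in(0,1/6]$, let
\[
\psi(z'):=b\,(9-|z'|^2)_+,\qquad\tau(z):=\psi(z')-z_n,\qquad D:=E_1^c\cap\{\tau<0\}.
\]
Then $D\subset E_0\cap B_1\cap\{z_n>8b\}$.

Fix $x\in D$ and set $g(w'):=\psi(x'+w')-\psi(x')$. This function is $1$-Lipschitz. If $|w'|\le2$, then $g(w')+g(-w')=-2b|w'|^2$. If $|w'|\ge2$, then $|x'\pm w'|\ge|x'|$, and so $g(\pm w')\le0$. Symmetrizing \eqref{eq:h} under $w=z-x\mapsto-w$, we find
\[
h_\eps(x)=-\int_{\{g(w')<w_n<-g(-w')\}}K_\eps(w)\,dw\le0.
\]
Since $n\ge2$, it follows that
\[
\lim_{\eps\searrow0}h_\eps(x)\le-cb\int_{\{|w'|<1\}}|w'|^{2-n-s}\,dw'\le-\frac{cb}{1-s}.
\]
Lemma~\ref{lem:cal}, inequality \eqref{eq:out} and the bound $\dist(D,E_{-1})\ge8b$ now give
\[
\frac{cb}{1-s}|D|\le-I_{E_1^c}(D)\le\kappa L(D,E_{-1})\le\frac{C\kappa}{s}b^{-s}|D|.
\]
Choose $b=C_1\theta$ with $C_1=C_1(n)\ge1$ large. If $C_1\theta\le1/6$, we obtain $|D|=0$, and hence $\{z_n>9C_1\theta\}\subset E_1$. If $C_1\theta>1/6$, this inclusion follows from the exterior datum. The argument for $E_{-1}$ is symmetric.\qed

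\subsection{Proof of Corollary~\ref{cor:reg}}

The statement on $\partial E_0$ follows from Theorem~\ref{thm:sep}. So does the case $\Omega=\R^n$, by applying the theorem in arbitrarily large balls.

Let $x_0\in\partial E_i\cap\Omega$, with $i=\pm1$. Take a ball $B_{2r}(x_0)\Subset\Omega$ that does not meet $\overline{E_{-i}}$. If $G\sd E_i\subset B_r(x_0)$, we may replace $E_i$ by $G$ and leave $E_{-i}$ unchanged. By \eqref{eq:F},
\begin{equation}\label{eq:almost}
\per^s_{B_r(x_0)}(E_i)\le\per^s_{B_r(x_0)}(G)+\frac{C\kappa}{sr^s}|G\sd E_i|.
\end{equation}
We use two facts about sets satisfying \eqref{eq:almost}, taken from \cite[Theorem 1.1 and Section 4]{CG}; see also \cite{DVVi}.
\begin{enumerate}
\item There is $\eps_0>0$ such that the boundary is $C^{1,\alpha}$ near one of its points $x$ whenever, in a small enough ball $B_\varrho(x)$, it lies within $\eps_0\varrho$ of a hyperplane through $x$.
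\item Blow-ups subconverge to local minimizers of the $s$-perimeter in $\R^n$, and their boundaries converge locally in the Hausdorff distance.
\end{enumerate}

Let $\Sigma$ be the singular set of $E_i$ in $B_r(x_0)$. Suppose that $\mathcal H^m(\Sigma)>0$ for some $m\ge0$ with $m>n-n_s$. Then there are $x\in\Sigma$ and $\varrho_j\searrow0$ such that $\mathcal H^m_\infty(\Sigma\cap B_{\varrho_j}(x))\ge c\varrho_j^m$. Blow up along this sequence. By (1) and (2), limits of singular points are singular points of the limit set. Its singular set therefore has positive $\mathcal H^m$ measure. This contradicts the dimension reduction for minimizers in \cite[Section 10]{CRS}, which gives $\mathcal H^m$ measure zero for all such $m$.\qed

\section{Expansion of the minimal energy}\label{sec:exp}

We now work under the assumptions of Theorem~\ref{thm:exp}. Constants may depend on all the data, but not on $s$ or on the competitors. We take $s$ close to $1$, write
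\[
t:=\sqrt{1-s},
\]
and let $r_0\in(0,1)$ be small and independent of $s$. We also fix an even mollifier $\eta\ge0$ supported in $B_1$.

Each of $E_{\pm1}$ locally minimizes the perimeter in $U$. To see this, let $Y:=E_{-1}^c$ and $G\sd E_1\Subset U$. Minimality of $\E$ gives $\per_U(E_1)\le\per_U(G\cap Y)$ and $\per_U(Y)\le\per_U(G\cup Y)$. Submodularity of the perimeter then gives $\per_U(E_1)\le\per_U(G)$. The same argument applies to $E_{-1}$.

It is convenient to separate the interactions according to their length. For $\xi\in S^{n-1}$, let $\Omega(r,\xi):=\Omega\cup(\Omega-r\xi)$. For a function $u$ and disjoint sets $X,Y$, define
\begin{align*}
J_r(u)&:=\frac1{2\omega r}\int_{S^{n-1}}\int_{\Omega(r,\xi)}|u(x+r\xi)-u(x)|\,dx\,d\xi,\\
J_r(X,Y)&:=\frac1{\omega r}\int_{S^{n-1}}|X\cap(Y-r\xi)\cap\Omega(r,\xi)|\,d\xi.
\end{align*}
Then $J_r(X,X^c)=J_r(\chi_X)$, and polar coordinates give
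\begin{equation}\label{eq:polar}
\per^s_\Omega(X,Y)=\omega\int_0^\infty r^{-s}J_r(X,Y)\,dr=\omega\int_0^{r_0}r^{-s}J_r(X,Y)\,dr+O(1).
\end{equation}
Clearly,
\begin{equation}\label{eq:lip}
|J_r(X,Y)-J_r(X',Y')|\le\frac Cr\big(|X\sd X'|+|Y\sd Y'|\big).
\end{equation}
Since $\int_{S^{n-1}}|\xi_1|\,d\xi=2\omega$, one-dimensional slicing gives
\begin{equation}\label{eq:slice}
J_r(u)\le|Du|(\Omega\cup\Omega_r).
\end{equation}
If $u\in BV(U)$ and $|Du|(\partial\Omega)=0$, then \eqref{eq:slice} and lower semicontinuity imply $J_r(u)\to|Du|(\Omega)$ as $r\searrow0$. Also, $2J_r(X,Y)=J_r(\chi_X)+J_r(\chi_Y)-J_r(\chi_{X\cup Y})$. Hence
\begin{equation}\label{eq:limJ}
\lim_{r\searrow0}J_r(X,Y)=\per_\Omega(X,Y)
\end{equation}
for disjoint sets of finite perimeter in $U$ that have no perimeter on $\partial\Omega$. By \eqref{eq:dini}, this includes $E_1$ and $E_{-1}$.

\subsection{A stability inequality}

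Quadratic stability for uniquely minimizing, strictly stable smooth hypersurfaces is due to De Philippis and Maggi \cite{DM}; see \cite{Niu} for cones. We need a local version that allows singularities, and we prove it by penalization, in the spirit of \cite{CL}.

We use the following classical facts, see \cite[Part III]{Maggi}. The boundary of a local perimeter minimizer $E$ is the union of a smooth hypersurface $\operatorname{Reg}E$ and a closed set $\operatorname{Sing}E$ of dimension at most $n-8$. If $\Lambda_j$-minimizers of the perimeter converge to $E$ in $L^1$ and $\Lambda_j\to0$, then their boundaries converge locally in the Hausdorff distance. Near compact subsets of $\operatorname{Reg}E$, these boundaries are normal graphs that tend to zero in $C^1$.

\begin{lemma}\label{lem:stab}
Let $E$ locally minimize the perimeter in $U$, with $\per_U(E)<\infty$. Let $N\Subset V\Subset U$ be open sets with $\overline N\cap\operatorname{Sing}E=\varnothing$. There are $C,\lambda_0>0$ such that
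\[
\per_U(F)\ge\per_U(E)+\lambda|(F\sd E)\cap N|-C\lambda^2
\]
whenever $F\sd E\subset V$ and $0<\lambda<\lambda_0$.
\end{lemma}

\begin{proof}
By submodularity, it suffices to treat $F\cup E$ and $F\cap E$ separately. Passing to complements if necessary, we may assume that $F\supset E$.

Fix an open set $V'$ with $V\Subset V'\Subset U$, and let $T:=V'\setminus\overline V$. Let $M\ge1$ be a constant to be chosen, and let $G=G_\lambda$ minimize
\begin{equation}\label{eq:pen}
\per_U(G)-\lambda|(G\setminus E)\cap N|+M\lambda|(G\setminus E)\cap T|
\end{equation}
among the sets with $E\subset G\subset E\cup V'$. For any $G'$ with $G'\sd G\Subset V'$, the set $G'\cup E$ is a competitor, and $\per_U(G'\cup E)\le\per_U(G')$. So $G$ is an $M\lambda$-minimizer of the perimeter in $V'$.

\medskip\noindent\underline{\textbf{Step 1}}. No component $\Gamma$ of the regular part of a minimizing boundary is relatively compact in $U$. Otherwise, the first variation formula for the vector field $x$ would give $(n-1)\mathcal H^{n-1}(\Gamma)=0$. The formula is valid on $\Gamma$ by a cutoff argument, since the singular set is $\mathcal H^{n-2}$-negligible.

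We deduce that $G_\lambda\to E$ in $L^1$ as $\lambda\searrow0$. Any limit $G_0$ contains $E$, equals $E$ outside $V'$, and has the same perimeter as $E$. So it is a local minimizer in $U$. Each component $\Gamma$ of $\operatorname{Reg}G_0$ leaves $\overline{V'}$, and there the two sets agree. The set $\Gamma\setminus\operatorname{Sing}E$ is connected, so by the Hopf maximum principle $G_0=E$ near each of its points. As the perimeters are equal, $D\chi_{G_0}=D\chi_E$, and hence $G_0=E$.

\medskip\noindent\underline{\textbf{Step 2}}. By the first assertion of Step 1, we can cover $\partial E\cap\overline N$ by finitely many connected, relatively open sets $\Gamma_j\Subset V'\cap\operatorname{Reg}E$, each of which meets $T$. For small $\lambda$, near each $\overline{\Gamma_j}$, the boundary $\partial G$ is the normal graph of a function $w\ge0$ that is small in $C^1$. Its weak mean curvature is bounded by $M\lambda$.

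Subtracting the equation of the zero graph, we see that $w$ solves a linear, uniformly elliptic equation in divergence form. The coefficients are bounded independently of $M$, and the right-hand side is bounded by $CM\lambda$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives
\[
\sup_{\Gamma_j}w\le C\big(\inf_{\Gamma_j}w+M\lambda\big)\le C\big(|(G\setminus E)\cap T|+M\lambda\big).
\]
By Hausdorff convergence, $(G\setminus E)\cap N$ lies under these graphs. Therefore
\[
|(G\setminus E)\cap N|\le C_0\big(|(G\setminus E)\cap T|+M\lambda\big)
\]
for small $\lambda$, with $C_0\ge1$ independent of $M$.

Take $M=C_0$. Since $\per_U(G)\ge\per_U(E)$, the minimum of \eqref{eq:pen} is at least $\per_U(E)-C_0^2\lambda^2$. Testing \eqref{eq:pen} with $F$ proves the lemma.
\end{proof}

\subsection{Bounding the energy from below}

We use mollification, as in \cite{Ponce}, but at a scale that depends on the length of the interaction.

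\begin{proposition}\label{prop:low}
Let $N\Subset U$ be a finite union of balls whose closure contains no singular point of $E_{\pm1}$. For every admissible $\mathbf F$ equal to $\E$ outside $\Omega$,
\begin{align*}
\F^s(\mathbf F,\Omega)\ge{}&\frac{\omega}{1-s}\F^*(\E,\Omega)+\gamma\omega\int_t^{r_0}r^{-s}J_r(E_1\cap N,E_{-1}\cap N)\,dr\\
&+\frac1t\sum_{i=\pm1}|(F_i\sd E_i)\cap N|-C.
\end{align*}
\end{proposition}

\begin{proof}
Fix $i=\pm1$, and write $u:=\chi_{F_i}$, $\chi:=\chi_{E_i}$ and $\delta_i:=|(F_i\sd E_i)\cap N|$. Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $\overline\Omega\cup\overline N$. For $r<r_0$, let $R:=r^{1/3}$, and denote mollification at scale $R$ by a subscript $R$.

\medskip\noindent\underline{\textbf{Step 1}}. Let $v:=\zeta u_R+(1-\zeta)\chi$. On the support of $\nabla\zeta$ we have $u_R=\chi_R$. Hence
\[
|Dv|(U)\le\int\zeta|\nabla u_R|+\int_U(1-\zeta)\,d|D\chi|+CR.
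\]
The function $g:=\chi_N(1-2\chi)$ belongs to $BV(\R^n)$ and satisfies $|g|\le\chi_N$. So
\[
\int_N|v-\chi|\ge\int g(u_R-\chi)\ge\int g(u-\chi)-\|g_R-g\|_{L^1}\ge\delta_i-CR.
\]
We apply Lemma~\ref{lem:stab} to the level sets of $v$ and use the coarea formula. For small $\lambda>0$, this yields
\begin{equation}\label{eq:low1}
\int\zeta|\nabla u_R|\ge\int\zeta\,d|D\chi|+\lambda\delta_i-C\lambda^2-CR.
\end{equation}

\medskip\noindent\underline{\textbf{Step 2}}. We have $|D^2u_R|\le CR^{-2}$ and $rR^{-2}=R$. Taylor's formula and Jensen's inequality then give
\[
\int\zeta|\nabla u_R|\le\frac1{2\omega r}\int_{S^{n-1}}\int\zeta_R(x)|u(x+r\xi)-u(x)|\,dx\,d\xi+CR.
\]
The points $x\in\Omega(r,\xi)$ contribute at most $J_r(u)$. For the remaining points, $u=\chi$ at both ends of the segment $[x,x+r\xi]$. This segment lies in $\Omega^c\cup\Omega_r$, and along it $\zeta\ge\zeta_R(x)-CR$. By slicing, these points contribute at most
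\[
\int_{\Omega^c\cup\Omega_r}\zeta\,d|D\chi|+CR\le\int\zeta\,d|D\chi|-\per_\Omega(E_i)+\beta(r)+CR.
\]
Combining this with \eqref{eq:low1}, we obtain
\[
J_r(u)\ge\per_\Omega(E_i)+\lambda\delta_i-C\lambda^2-Cr^{1/3}-\beta(r).
\]
Choose $\lambda=\Lambda t$, with $\Lambda$ a large constant, and integrate against $\omega r^{-s}$. We use \eqref{eq:dini} and $\int_0^{r_0}r^{-s}\,dr=(1-s)^{-1}+O(1)$ to get
\begin{equation}\label{eq:low2}
\per^s_\Omega(F_i)\ge\frac{\omega}{1-s}\per_\Omega(E_i)+\frac{\omega\Lambda}{2t}\delta_i-C(\Lambda).
\end{equation}

\medskip\noindent\underline{\textbf{Conclusion}}. By \eqref{eq:lip},
\[
J_r(F_1,F_{-1})\ge J_r(E_1\cap N,E_{-1}\cap N)-\frac Cr(\delta_1+\delta_{-1}).
\]
After integration against $r^{-s}$ over $(t,r_0)$, the error is at most $C(\delta_1+\delta_{-1})/t$, with $C$ independent of $\Lambda$. We insert this and \eqref{eq:low2} into \eqref{eq:F}, and take $\Lambda$ large.
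\end{proof}

\subsection{Bounding the energy from above}

We open a layer of width $t$ at a cost of order $t^2$ in perimeter. The first-order terms cancel after averaging over opposite deformations, as in \cite{SV}.

\begin{proposition}\label{prop:up}
There is an admissible $\mathbf F$, equal to $\E$ outside $\Omega$, such that
\[
\F^s(\mathbf F,\Omega)\le\frac{\omega}{1-s}\F^*(\E,\Omega)+\gamma\omega\int_t^{r_0}r^{-s}J_r(E_1,E_{-1})\,dr+C.
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be a regularized distance \cite[Chapter VI]{Stein}. Thus $\varphi$ is smooth in $\Omega$, vanishes outside $\Omega$, and satisfies
\[
c\dist(\cdot,\Omega^c)\le\varphi\le\dist(\cdot,\Omega^c),\qquad|\nabla\varphi|+\varphi|D^2\varphi|\le C\quad\text{in }\Omega.
\]
For $z\in B_1$, the map $\Phi_z(x):=x+t\varphi(x)z$ is uniformly bi-Lipschitz on $\R^n$. It is a diffeomorphism of $\Omega$ and the identity outside $\Omega$. For $i=\pm1$, set
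\[
u_i(x):=\int\chi_{E_i}(\Phi_z(x))\,\eta(z)\,dz.
\]
Then $u_1+u_{-1}\le1$, and $u_i=\chi_{E_i}$ outside $\Omega$. Changes of variables give, for all $\varrho>0$,
\begin{equation}\label{eq:u}
\begin{gathered}
|\nabla u_i|\le\frac{C}{t\varphi}\ \text{ in }\Omega,\qquad\|u_i-\chi_{E_i}\|_{L^1}\le Ct,\\
|Du_i|(\Omega_\varrho\cap U)\le C\beta(2\varrho).
\end{gathered}
\end{equation}
In particular, $|Du_i|(\partial\Omega)=0$.

\medskip\noindent\underline{\textbf{Step 1}}. In $\Omega$, the bound on $\varphi|D^2\varphi|$ gives
\[
D(\Phi_z^{-1})(y)=I-t\,z\otimes\nabla\varphi(y)+O(t^2).
\]
So the tangential Jacobian of $\Phi_z^{-1}$ on $\partial^*E_i$ equals $1+O(t^2)$ plus a term that is odd in $z$. Since $\eta$ is even, the area formula yields
\[
|Du_i|(\overline\Omega)\le\per_\Omega(E_i)+Ct^2.
\]
By minimality of $E_i$, each set $\{u_i>\ell\}$ with $\ell\in(0,1)$ has perimeter at least $\per_\Omega(E_i)$ in $\overline\Omega$. The coarea formula thus provides $\ell_i\in(2/3,3/4)$ such that $F_i:=\{u_i>\ell_i\}$ satisfies
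\[
\per_{\overline\Omega}(F_i)\le\per_\Omega(E_i)+Ct^2,\qquad|F_i\sd E_i|\le Ct.
\]
The sets $F_1$ and $F_{-1}$ are disjoint. We let $F_0$ be the complement of their union. By \eqref{eq:slice}, we have $J_r(\chi_{F_i})\le\per_\Omega(E_i)+Ct^2+\beta(r)$ for $r<r_0$. Then \eqref{eq:polar} and \eqref{eq:dini} give
\[
\per^s_\Omega(F_i)\le\frac{\omega}{1-s}\per_\Omega(E_i)+C.
\]

\medskip\noindent\underline{\textbf{Step 2}}. It remains to estimate $\per_\Omega^s(F_1,F_{-1})$. For $r\ge t$, \eqref{eq:lip} gives $J_r(F_1,F_{-1})\le J_r(E_1,E_{-1})+Ct/r$. The error is harmless, since $\int_t^{r_0}t\,r^{-1-s}\,dr\le C$.

Now let $r<t$, and suppose that $x\in F_1\cap\Omega(r,\xi)$ and $x+r\xi\in F_{-1}$. Then $u_1(x)-u_1(x+r\xi)\ge1/3$. By the gradient bound in \eqref{eq:u}, this is impossible unless $x\in\Omega_{Cr/t}$. Slicing and \eqref{eq:u} give
\[
J_r(F_1,F_{-1})\le C|Du_1|(\Omega_{Cr/t}\cap U)\le C\beta(Cr/t).
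\]
Consequently, by \eqref{eq:dini},
\[
\int_0^tr^{-s}J_r(F_1,F_{-1})\,dr\le C\int_0^1\beta(C\varrho)\,\frac{d\varrho}{\varrho}\le C.
\]
The conclusion follows from \eqref{eq:F} and \eqref{eq:polar}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

Since $t=\sqrt{1-s}$,
\begin{equation}\label{eq:log}
\int_t^{r_0}r^{-s}\,dr=\tfrac12|\log(1-s)|+O(1).
\end{equation}
Proposition~\ref{prop:up}, together with \eqref{eq:limJ} and \eqref{eq:log}, gives the upper bound in the expansion.

For the lower bound, apply Proposition~\ref{prop:low} with $N\Subset\Omega$. By \eqref{eq:limJ},
\[
\lim_{r\searrow0}J_r(E_1\cap N,E_{-1}\cap N)\ge\per_N(E_1,E_{-1}).
\]
We first send $s\nearrow1$. We then let $N$ exhaust the complement in $\Omega$ of the two singular sets, which are $\mathcal H^{n-1}$-negligible. This proves the expansion.

Suppose now that there are no singular points in $\overline\Omega$. Then we may take $N\supset\overline{\Omega\cup\Omega_{r_0}}$, and the integrals in Propositions~\ref{prop:low} and~\ref{prop:up} coincide. Comparing the two propositions gives \eqref{eq:rate}, and shows that the upper bound is exact up to $O(1)$.

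We evaluate the common integral. Near $\overline\Omega$, the Hopf maximum principle shows that $\Gamma:=\partial E_1\cap\partial E_{-1}$ is relatively open and closed in both boundaries. For small $r$, only points near $\Gamma$ contribute to $J_r(E_1,E_{-1})$, and there the two phases are the two sides of $\Gamma$.

Write such a point of $E_1$ as $x=p-\varrho\nu(p)$, where $p\in\Gamma$, $\varrho>0$, and the unit normal $\nu$ points into $E_{-1}$. The condition $x+r\xi\in E_{-1}$ reads $\varrho<r\,\xi\cdot\nu(p)+O(r^2)$, and the Jacobian of these coordinates is $1+O(r)$. Replacing the condition $x\in\Omega(r,\xi)$ by $p\in\Omega$ affects only the points $p\in\Omega_{3r}$. Since $\int_{S^{n-1}}(\xi\cdot\nu)_+\,d\xi=\omega$, we find
\[
J_r(E_1,E_{-1})=\per_\Omega(E_1,E_{-1})+O(r+\beta(3r)).
\]
By \eqref{eq:dini} and \eqref{eq:log}, the remainder in the expansion is $O(1-s)$.

Finally, assume that $\per_\Omega(E_1,E_{-1})>0$, with or without singular points. By the Hopf maximum principle, $E_1$ and $E_{-1}$ share a smooth piece of boundary that is compactly contained in $\Omega$. By Theorem~\ref{thm:sep}, every ball of radius $ct$ centered on this piece misses one of the sets $E^s_{\pm1}$. Each such ball therefore contains a portion of $(E_1\setminus E_1^s)\cup(E_{-1}\setminus E_{-1}^s)$ of measure at least $c't^n$. One can choose $c''t^{1-n}$ disjoint balls of this kind, which proves the reverse of \eqref{eq:rate}.\qed

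\begin{thebibliography}{99}

\bibitem{AFL} R. Alicandro, G. Fusco, C. Leone, \emph{Nonlocal-to-local variational limits of energies on partitions}, arXiv:2610.23389.

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011).

\bibitem{Cabre} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{Caf} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CV} L. Caffarelli, E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. 248 (2013).

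\bibitem{CG} M. C. Caputo, N. Guillen, \emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.

\bibitem{CN} A. Cesaroni, M. Novaga, \emph{Second-order asymptotics of the fractional perimeter as $s\to1$}, Math. Eng. 2 (2020).

\bibitem{CDSV} H. Chan, S. Dipierro, J. Serra, E. Valdinoci, \emph{Nonlocal approximation of minimal surfaces: optimal estimates from stability}, arXiv:2308.06328.

\bibitem{CL} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018).

\bibitem{DM} G. De Philippis, F. Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. 96 (2014).

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{A strict maximum principle for nonlocal minimal surfaces}, preprint (2023).

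\bibitem{DVV} S. Dipierro, E. Valdinoci, M. Vaughan, \emph{Weighted nonlocal area functionals without the triangle inequality}, arXiv:2506.19048.

\bibitem{DVVi} S. Dipierro, E. Valdinoci, R. Villa, \emph{On non-local almost minimal sets and an application to the non-local Massari's Problem}, arXiv:2411.07727.

\bibitem{GM1} T. Gabard, V. Millot, \emph{Gamma-convergence of nonlocal energies for partitions}, arXiv:2506.20215.

\bibitem{GM2} T. Gabard, V. Millot, \emph{Fractional multi-phase transitions and nonlocal minimal partitions}, arXiv:2506.20226.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MS} V. Maz'ya, T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. 195 (2002).

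\bibitem{Niu} G. Niu, \emph{A quantitative inequality for general area-minimizing hypercones}, arXiv:2609.24958.

\bibitem{Pagliari} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{Ponce} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations 19 (2004).

\bibitem{SV} O. Savin, E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{White} B. White, \emph{Existence of least-energy configurations of immiscible fluids}, J. Geom. Anal. 6 (1996).

\end{thebibliography}

\end{document}
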